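\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{definition}
\newtheorem{Theor}{Theorem}[subsection]
\newtheorem{Lemma}[Theor]{Lemma}
\newtheorem{prop}[Theor]{Proposition}
\newtheorem{cor}[Theor]{Corollary}
\newtheorem{defn}[Theor]{Definition}
\newtheorem{construction}[Theor]{Construction}
\newtheorem{ex}[Theor]{Example}
\newtheorem{rem}[Theor]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\LL}{\mathbb L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\T}{\mathrm T}
\newcommand{\rP}{\mathrm P}
\newcommand{\rS}{\mathrm S}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fq}{\mathfrak q}
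\newcommand{\LOmega}{\mathrm{L}\Omega}
\newcommand{\LSym}{\mathrm{LSym}}
\newcommand{\LGamma}{\mathrm{L}\Gamma}
\newcommand{\DAlg}{\mathrm{DAlg}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Alg}{\mathrm{Alg}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ins}{ins}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{\textbf{Steenrod operations and the universal property of\\ derived De Rham cohomology}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
K.Magidson characterized Hodge-filtered derived De Rham cohomology as the universal filtered divided power thickening. We find the largest structure for which such a theorem holds. We compute, over $\Z$, the monad $\T$ of all natural operations on Hodge-filtered derived De Rham cohomology. We show that De Rham cohomology is the universal $\T$-thickening, for every map of derived rings and without Hodge completion. Every sifted colimit preserving monad which acts naturally on De Rham cohomology acts through $\T$, and we give an exact criterion for the universal property to hold for it. Divided powers are precisely the connective part of $\T$. The monad $\T$ is also strictly larger than those of Raksit and Antieau: its linear part has the size of the integral Steenrod algebra.
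\end{abstract}

\tableofcontents

\section{Introduction and motivation.}

\subsection{Universal properties of De Rham cohomology.}

Let $R\to A$ be a map of commutative rings. The \textbf{De Rham complex} $\Omega^\bullet_{A/R}$ is initial among strictly commutative differential graded $R$-algebras whose degree zero part receives a map from $A$. Its derived version $\LOmega^{\geq\star}_{A/R}$, introduced by L.Illusie \cite{Ill}, is a filtered complex defined only up to quasi-isomorphism. To characterize it, one has to say what replaces the structure of a differential graded algebra.

Three answers are known. A.Raksit \cite{Rak} characterized the Hodge completion of $\LOmega^{\geq\star}_{A/R}$ among \textbf{$h_+$-differential graded} derived algebras. K.Magidson \cite{Mag} worked without completion and used \textbf{filtered derived divided power algebras}. His theorem says that for every such $R$-algebra $B$, passing to $\gr^0$ gives an equivalence
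\begin{equation}\label{UP}
\Map_R(\LOmega^{\geq\star}_{A/R},B)\xrightarrow{\ \sim\ }\Map_{\DAlg_R}(A,\gr^0B).
\end{equation}
More recently, B.Antieau \cite{Ant} extended Raksit's structure to non-complete filtrations, under the name of \textbf{crystalline} filtered derived rings, and obtained \eqref{UP} for it.

Each of these theorems says that De Rham cohomology carries certain operations, and that the universal map respects them in a unique way. The choice of operations matters: with plain filtered derived rings, the universal object is infinitesimal cohomology. In this text we find \emph{all} natural operations, and prove \eqref{UP} for all of them at once.

Let $\cF=\mathrm{Fil}^{\geq0}\Mod_\Z$, let $\cA=\DAlg_\Z^{\Delta^1}$ be the $\infty$-category of maps of derived rings, and let $\LOmega:\cA\to\cF$ send $R\to A$ to $\LOmega^{\geq\star}_{A/R}$.

\begin{defn}
A \textbf{De Rham structure} is a sifted colimit preserving monad $\rS$ on $\cF$ together with an action of $\rS$ on the functor $\LOmega$. Two examples are the filtered derived ring monad $\LSym$ and the filtered divided power monad $\rP$.

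A De Rham structure $\rS$ under $\LSym$ is \textbf{multiplicative} if the forgetful functor from $\rS$-algebras to filtered derived rings preserves colimits. It is \textbf{universal} if, in addition, \eqref{UP} holds for all $R\to A$ and all $B$ in the $\infty$-category of $\rS$-algebras under $R=\LOmega^{\geq\star}_{R/R}$.
\end{defn}

In these terms, the main theorem of \cite{Mag} says that $\rP$ is universal. To state our result, consider the graded abelian group
$$
\ft=\bigoplus_{p\text{ prime}}\ \bigoplus_{i\geq1}\Z/p,\qquad\text{with the summand $(p,i)$ in weight $p^i$},
$$
and let $Q_{j,m}$ be the weight $m$ part of $\LSym^j(\ft)$. For $M\in\cF$, put $M_{0,j}=M^{\geq0}/M^{\geq j+1}$, and $M_{a,j}=\gr^{a+j}M$ for $a\geq1$. Define a graded complex $W(M)$ by
\begin{equation}\label{W}
W_n(M)=\bigoplus_{a+m=n}\ \bigoplus_{j\geq0}\ M_{a,j}\otimes Q_{j,m}^\vee[2a+2j].
\end{equation}
Finally, let $\ell:\Mod_\Z\to\cF$ be the left adjoint of $\gr^0$.

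\begin{Theor}\label{main}
There is a De Rham structure $\T$ with the following properties.
\begin{enumerate}
\item It is terminal: every De Rham structure has a unique map to $\T$.
\item We have $\T=\bigoplus_{r\geq0}\T_r$, where $\T_r$ is $r$-excisive, $\T_r(M)$ is complete for compact $M$, and
$$
\gr^v\T_r(M)\simeq\LSym^r\bigl(W(M)\bigr)_v[-2v].
$$
\item It is universal. That is, for every derived ring $R$, the functor $\LOmega^{\geq\star}_{-/R}$ is left adjoint to $\gr^0:(\Alg_\T)_{R/}\to\DAlg_R$.
\item A multiplicative De Rham structure $\rS$ is universal if and only if $\rS\to\T$ is an equivalence on the objects $\ell(\Z[-d])$, $d\geq1$.
\end{enumerate}
\end{Theor}

Magidson's theorem is the case $\rS=\rP$ of part 4. Part 3 is the same statement for the largest possible structure. The substance of the theorem is the computation in part 2, which is also what makes $\T$ multiplicative. In Proposition \ref{comonadic} we describe complete $\T$-algebras directly.

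The computation gives all cohomology operations, with no linearity, polynomiality or continuity assumption on them. Let $\Z(w)\in\cF$ corepresent $M\mapsto M^{\geq w}$.

\begin{Theor}\label{operations}
Let $v,w\geq0$ and $d,e\in\Z$. The group of homotopy classes of natural transformations of space-valued functors on $\cA$
$$
\Omega^\infty\bigl(\LOmega^{\geq w}[d]\bigr)\longrightarrow\Omega^\infty\bigl(\widehat{\LOmega}{}^{\geq v}[e]\bigr)
$$
is isomorphic to $\prod_{n\geq v}\pi_{2n-e}\LSym\bigl(W(\Z(w)[-d])\bigr)_n$. If $d\geq1$, the product is finite, and every such transformation comes from $\T$. In particular, it then lifts to the uncompleted theory.
\end{Theor}

It also gives a converse to Magidson's theorem: divided powers can be recovered from De Rham cohomology.

\begin{Theor}\label{connective}
If $M$ is a finite sum of objects $\Z(w)$, then $\T(M)$ is coconnective and $\rP(M)=\pi_0\T(M)$. The monad $\rP$ is terminal among De Rham structures which preserve connective objects. The space of natural divided power structures on the filtered derived ring $\LOmega$ is contractible.
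\end{Theor}

\begin{ex}
Let us compare $\T$ with the earlier structures. The terms with $j=0$ in \eqref{W} give $\gr^nM[2n]$. Let $W'(M)$ be the sum of the remaining terms. Then
\begin{equation}\label{factors}
\gr^\bullet\T(M)[2\bullet]\simeq\LSym\bigl(\gr^\bullet M[2\bullet]\bigr)\otimes\LSym\bigl(W'(M)\bigr).
\end{equation}
The first factor is what the monads of Raksit and Antieau produce. It is already larger than what $\rP$ produces. For $M=\Z(2)$ it contributes $H_6(K(\Z,4))=\Z/2$ to $\pi_{-2}\gr^4$, while $\gr\rP(\Z(2))$ is discrete.

The second factor is seen by none of the three structures. For $M=\Z(0)$ they all give $\Z[x]$, while $\gr^p\T_1(\Z(0))$ contains $\Z/p[1-2p]$. By Proposition \ref{split}, this gives a natural operation of order $p$
$$
\LOmega^{\geq0}_{A/R}\longrightarrow\LOmega^{\geq p}_{A/R}[2p-1],
$$
in the degree of the Steenrod operation $\beta P^1$. More generally, the cohomology of $\T_1(\Z(0))^{\geq0}/p$ has the Poincar\'e series of $H^*(H\Z;\Fp)$, see Corollary \ref{steenrod}.
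\end{ex}

The proof has three steps. First, the total Hodge cohomology $\LSym_A(\LL_{A/R}[1])$ is a left adjoint functor of the arrow $R\to A$. Its right adjoint is $B\mapsto(B\to B\otimes C)$, where $C=\Z\oplus\Z[-1]$. So operations with values in Hodge cohomology are determined by the De Rham cohomology of the single ring $C$. Second, we compute this De Rham cohomology. Third, we remove the Hodge completion, using that a sifted colimit preserving functor is determined by very coconnective objects, where the filtrations are automatically complete.

\begin{rem}
Several of the ideas come from earlier work. The ring $C$ is the ring of functions on the graded circle of Moulinos--Robalo--To\"en \cite{MRT} and Raksit \cite{Rak}, and the adjunction above is their description of the shifted tangent bundle as a mapping stack. J.Mundinger \cite{Mun} used a derived vector field on the graded circle to describe a Hochschild--Kostant--Rosenberg differential through an operation $\Omega^1[1]\to\Omega^p[p]$. This is the closest precedent for our additional operations. We expect it to be the first of them, but do not check this. Steenrod operations at the characteristic were constructed on motivic cohomology by Annala--Elmanto \cite{AE} and on syntomic cohomology by Carmeli--Feng \cite{CF}, and they are a theme of J.Lurie's lectures on prismatic stable homotopy theory. The Frobenius-semilinear Steenrod operations studied in \cite{Sca} are different: they come from the ring structure. Kan extension from coconnective objects is due to Brantner--Mathew \cite{BM}, see also \cite{BCN}.
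\end{rem}

\begin{rem}
Our operations are natural in the base as well as in the algebra, as are those of \cite{Rak}, \cite{Mag} and \cite{Ant}. Over one fixed base there can be more, see the work of Li--Mondal \cite{LM} on multiplicative endomorphisms. We do not classify those.
\end{rem}

\subsection{Notations and terminology.}

We use $\infty$-categories as in \cite{HA}, and not necessarily connective derived rings as in \cite{Rak}. Tensor products and quotients $V/p$ are derived. The word \textbf{degree} refers to homological degree, \textbf{stage} to the index of a filtration, and \textbf{weight} to an auxiliary grading. A hat denotes completion of a filtration.

The object $\Z(w)$ equals $\Z$ in stages $\leq w$ and vanishes in higher stages. We put $V(w)=V\otimes\Z(w)$. The object $\ins^aV$ equals $V$ in stage $a$ and vanishes in all other stages. The functor $\ins^a$ is right adjoint to $\gr^a$, and $\ell V=\ins^1V[-1]$.

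We write $\cF_0$ for the category of finite sums of objects $\Z(w)$. Compact objects of $\cF$ are finite complexes in $\cF_0$, and $\cK\subset\cF$ consists of such complexes placed in degrees $\leq0$.

A complex $V$ has \textbf{amplitude $\leq m$} if $V$ and all $V/p$ have no homotopy in degrees $>m$. This condition is closed under sums, limits and extensions, and amplitudes add under tensor products.

\section{Preliminaries.}

\subsection{Non-abelian derived functors.}

\begin{Lemma}\label{amplitude}
\begin{enumerate}
\item If $V$ is perfect of amplitude $\leq m$, where $m\geq0$ is real, then $\LSym^rV$ has amplitude $\leq rm$.
\item For $w\geq1$, the ring $\bigoplus_r\pi_{2wr}\LSym^r(\Z[2w])$ is the divided power ring $\Z\langle x\rangle$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Filtering $V$ by cells reduces the first claim to $V=\Z[d]$ with $d\leq m$. For $d\leq0$, the complex $\LSym^rV$ is computed by a cosimplicial free abelian group. For $d>0$, it is the reduced chain complex of $(S^d)^{\wedge r}/\Sigma_r$, which has dimension $rd$.

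If $d=2w$, the action of $\Sigma_r$ preserves the orientation and is free outside codimension $2$. So the top homology of the quotient is $\Z$, and the quotient map has degree $r!$. This proves the second claim.
\end{proof}

Call a functor on $\cF$ \textbf{right extended} if its restriction to $\cK$ is right Kan extended from $\cF_0$. For functors with values in $\cF$ or $\Mod_\Z$, this property is closed under limits and extensions. Recall from \cite[Proposition 3.37]{BM} that an excisively polynomial functor which preserves filtered colimits also preserves sifted colimits and finite totalizations. The next lemma is essentially contained in \cite{BM}.

\begin{Lemma}\label{Kan}
Let $G,G'$ be functors from $\cF$ to $\cF$ or to $\Mod_\Z$, and assume that $G$ preserves sifted colimits.
\begin{enumerate}
\item $G$ is left Kan extended from $\cK$, and also from $\cK[-1]$.
\item If $G'$ is right extended, then $\Map(G,G')\simeq\Map(G|_{\cF_0},G'|_{\cF_0})$.
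\item A direct sum of excisively polynomial, filtered colimit preserving functors is right extended if it is coconnective on $\cF_0$.
\end{enumerate}
The same holds for functors on the subcategory $\cF^{[0,1]}$ of objects with $M^{\geq v}=0$ for $v\geq2$, if one uses only $\Z(0)$ and $\Z(1)$ to define $\cF_0$ and $\cK$.
\end{Lemma}

\begin{proof}
Let $\cK_m\subset\cK$ consist of complexes in degrees $[-m,0]$. Since $\cF_{\geq-m}=\mathcal P_\Sigma(\cF_0[-m])$, the restriction of $G$ to $\cF_{\geq-m}$ is left Kan extended from $\cF_0[-m]$, and hence from $\cK_m$. Passing to the colimit in $m$, we get $G(M)=\colim_{N\in\cK_{/M}}G(N)$ for compact $M$. As $G$ is left Kan extended from compact objects, it is left Kan extended from $\cK$. The case of $\cK[-1]$ follows by shifting. Part 2 follows from part 1.

An object $N\in\cK$ is a finite totalization $\Tot N^\bullet$ of objects of $\cF_0$, and $\Map(N,-)=|\Map(N^\bullet,-)|$ on $\cF_0$. So $G'$ is right extended if it preserves these totalizations. Polynomial functors do so, and totalizations commute with sums of coconnective objects. This proves part 3.
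\end{proof}

\subsection{Divided powers and De Rham cohomology.}

\begin{construction}\label{P}
For $M=\bigoplus_i\Z(w_i)$, let $\rP(M)$ be the ring on generators $x_i$, where $x_i$ is a polynomial variable if $w_i=0$ and a divided power variable if $w_i>0$. Filter it by placing a monomial with exponents $r_i$ in stage $\sum r_iw_i$. This is a monad, and $\rP=\bigoplus_r\rP_r$, where $\rP_r$ is spanned by monomials with $\sum r_i=r$. Right-left extension of the $\rP_r$, as in \cite[Section 4.2]{Rak}, gives a sifted colimit preserving monad $\rP$ on $\cF$ with a map $\LSym\to\rP$.

We call its algebras \textbf{filtered derived divided power rings}. In \cite{Mag} they are introduced through a fiber product of $\infty$-categories. We take the free objects as the definition, and do not use that fiber product.

We have $\rP(0)=\Z$ and $\rP(M\oplus M')=\rP(M)\otimes\rP(M')$. For any sifted colimit preserving monad under $\LSym$, these two identities imply that the forgetful functor to filtered derived rings preserves colimits, because every algebra is a sifted colimit of free ones.
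\end{construction}

The $\infty$-category $\cA$ is monadic over $\cF^{[0,1]}$. The forgetful functor $U$ sends $R\to A$ to $\mathrm{fib}(R\to A)\to R$, and its left adjoint is
$$
\Fr(M)=\bigl(\LSym(M^{\geq0})\to\LSym(\gr^0M)\bigr).
$$
For $M\in\cF_0\cap\cF^{[0,1]}$ we get the \textbf{polynomial pairs} $\Z[x_1,\dots,x_k,y_1,\dots,y_l]\to\Z[x_1,\dots,x_k]$.

Following \cite{Mag}, let $\LOmega:\cA\to\Alg_\rP$ be the left adjoint of $B\mapsto(B^{\geq0}\to\gr^0B)$. Thus $\LOmega(\Fr M)=\rP(M)$, and $\LOmega$ preserves colimits as a functor to filtered derived rings. For $M\in\cF^{[0,1]}$ we have
\begin{equation}\label{freepd}
\rP_r(M)^{\geq v}=0\ \text{ for }v>r,\qquad \gr^v\rP(M)=\LSym(\gr^0M)\otimes\LGamma^v(\gr^1M),
\end{equation}
since this holds on $\cF_0$. We also recall the d\'ecalage isomorphism $\LGamma^v(V)\simeq\LSym^v(V[2])[-2v]$.

The following facts hold for free arrows, and so in general by sifted colimits; compare \cite[Section 4.1]{Mag}. We have $\LOmega(\Id_R)=R$ and $\gr^0\LOmega(R\to A)=A$. The algebra $\gr\LOmega(R\to A)$ is the free graded divided power $A$-algebra on $\gr^1$. The first fact implies that $\LOmega(B\otimes f)=B\otimes\LOmega(f)$ for every derived ring $B$ and every $f\in\cA$.

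\begin{Lemma}\label{arrows}
Let $G,G':\cA\to\cF$ be functors, and assume that $G$ preserves sifted colimits.
\begin{enumerate}
\item If $G'\circ\Fr$ is right extended, then $\Map(G,G')$ is unchanged by restriction to polynomial pairs.
\item The map $\Map(G,\LOmega)\to\Map(G,\widehat{\LOmega})$ is an equivalence.
\end{enumerate}
\end{Lemma}

\begin{proof}
The functors $G_k=G\circ\Fr\circ(U\Fr)^k$ preserve sifted colimits. The bar resolution and the adjunction give
$$
\Map(G,G')\simeq\Tot\Map(G_\bullet\circ U,G')\simeq\Tot\Map(G_\bullet,G'\circ\Fr).
$$
The same formula holds on the $\infty$-category of surjections of connective rings. Indeed, it is monadic over the connective part of $\cF^{[0,1]}$, and it is freely generated under sifted colimits by polynomial pairs. In the situation of part 1, the two totalizations have the same terms by Lemma \ref{Kan}.

For part 2, it suffices by Lemma \ref{Kan} to show that $\rP(M)$ is complete for two-step $M\in\cK[-1]$. By \eqref{freepd}, d\'ecalage and Lemma \ref{amplitude}, the complex $\gr^v\rP(M)$ has amplitude $\leq v-2v=-v$. Each $\rP_r(M)$ has a finite filtration, so $\rP(M)^{\geq v}$ has amplitude $\leq-v$ as well. This implies completeness.
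\end{proof}

For $f=(R\to A)$ put $\cH_v(f)=\LSym^v_A(\LL_{A/R}[1])$ and $\cH=\bigoplus_v\cH_v$. We use the following results of \cite[Section 5]{Rak}. The graded derived ring $\cH_\bullet(f)$ has a natural $h_+$-differential. It determines a complete filtered $\mathbb E_\infty$-ring $D(f)$ with $\gr^vD=\cH_v[-2v]$. For discrete rings, $D$ is Illusie's Hodge-completed derived De Rham cohomology. The homotopy fixed points of the differential form a graded derived ring $D^{\geq\bullet}[2\bullet]$, which maps to $\cH_\bullet$.

\begin{prop}\label{comparison}
There is a natural equivalence of filtered $\mathbb E_\infty$-rings $\widehat{\LOmega}\simeq D$. On maps of connective rings, $\LOmega$ is Illusie's uncompleted derived De Rham cohomology.
\end{prop}

\begin{proof}
On polynomial pairs, $D$ is the completed divided power envelope by \cite[VIII.2.2.2]{Ill}. This gives a map of discrete filtered rings $\LOmega\to D$ there. By d\'ecalage, $\gr^vD\circ\Fr$ is given by the second formula in \eqref{freepd}. So it is right extended, and hence so is $D\circ\Fr$.

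The terms of the $\mathbb E_\infty$-bar resolution of $\LOmega$ preserve sifted colimits. By Lemma \ref{arrows}, our map therefore extends to an $\mathbb E_\infty$-map on $\cA$. On $\gr^v$ it is an equivalence for polynomial pairs, hence for all free arrows by Lemma \ref{Kan}, hence for all arrows.

Now let $f$ be a map $\Z[x]\to\Z[x,y]$ in finitely many variables. It is a free arrow, so $\LOmega(f)$ is a sum of finite filtrations. Its graded pieces vanish above the relative dimension. Hence it is complete and equals $D(f)$, the classical De Rham complex. The last claim follows by sifted colimits.
\end{proof}

\section{Operations on De Rham cohomology.}

\subsection{De Rham cohomology of the graded circle.}

Let $C=\Z\oplus\Z[-1]$ be the trivial square-zero extension, and give the generator $\epsilon\in\pi_{-1}C$ weight $1$. The corresponding action of $\Gm$ gives a weight decomposition
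$$
E:=\LOmega(\Z\to C)=\bigoplus_nE_n,
$$
compatible with the divided power structure.

We first record some properties of the complexes $Q_{j,m}$. The ring $\LSym(\ft)$ is a tensor product of rings $\Z[\xi]/(p\xi)$. So $Q_{j,m}$ is perfect and connective, and it vanishes unless $m\geq2j$. For $j\geq1$ it is a finite sum of shifts of groups $\Z/p$.

\begin{prop}\label{E}
There are equivalences of filtered complexes
$$
E_n\simeq\bigoplus_{a+m=n}\ \bigoplus_{j\geq0}\ (\ins^a\Z)(j)\otimes Q_{j,m}[-2a-2j].
$$
Consequently, $W_n(M)\simeq\Hom(M,E_n)^\vee$ for compact $M\in\cF$.
\end{prop}

\begin{proof}
\emph{Step 1: finiteness.} Resolve $C$ by rings $\LSym(V)$ with $V$ in positive weights. Their De Rham cohomology is $\rP(\ell V)$, and $\rP_r(\ell V)$ has weights $\geq r$ and vanishes in stages $>r$. Therefore $E_n$ vanishes in stages $>n$. Moreover, $E_0=\Z(0)$ and $E_1=\ell(\Z[-1])=\ins^1\Z[-2]$. Let $u$ generate $\pi_{-2}E_1^{\geq1}$.

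\emph{Step 2: the cotangent complex.} The bar construction gives $\Z\otimes_C\Z=\Z\langle x\rangle$. Hence $(\LL_C\otimes_C\Z)[1]$ is the cotangent fiber $\fq$ of $\Z\langle x\rangle$ at the augmentation. At a prime $p$ we have the presentation by a regular sequence
$$
\Z_{(p)}\langle x\rangle=\Z_{(p)}[x_0,x_1,\dots]/(px_{i+1}-x_i^p),
$$
with $x_i$ of weight $p^i$. So $\fq=\Z\oplus\ft$, where $\Z$ has weight $1$. Since $\gr^1E=\LL_C[-1]$, there are fiber sequences
$$
\fq_{n-1}[-3]\to\gr^1E_n\to\fq_n[-2].
$$
They split, because there are no non-zero homomorphisms $\fq_n\to\fq_{n-1}$. Thus $\gr^1E\simeq C\otimes\fq[-2]$, and
\begin{equation}\label{grE}
\gr E\simeq C\otimes\LGamma(\fq[-2])\simeq C\otimes\Z[u]\otimes\bigoplus_j\LSym^j(\ft)[-2j].
\end{equation}
In particular,
$$
\pi_*(\gr E/p)=\Lambda(\epsilon,\tau_1,\tau_2,\dots)\otimes\Fp[u,\xi_1,\xi_2,\dots].
$$
Here $\xi_i$ and $\tau_i$ lie in $\gr^1$, have weight $p^i$, and have degrees $-2$ and $-1$ respectively.

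\emph{Step 3: lifting the generators.} The obstruction to lifting $\Z/p[-2]\to\gr^1E_{p^i}$ to $E_{p^i}^{\geq1}$ lies in $\pi_{-2}(E_{p^i}^{\geq2}/p)$. The only monomials of degree $-2$ in stages $\geq2$ are $\tau_k\tau_l$ with $k\neq l$. Their weights $p^k+p^l$ are not powers of $p$, so the obstruction vanishes. We obtain a map $\ft[-2](1)\to E$, and therefore a map of divided power rings
$$
Q:=\rP\bigl(\ft[-2](1)\bigr)=\bigoplus_j\LSym^j(\ft)[-2j](j)\longrightarrow E.
$$

For $a\geq1$, multiplication of $E_1$ by $u^{a-1}$ gives a map $\ins^a\Z[-2a]\to E_a$. On graded pieces it picks out $u^a$ and $\epsilon u^{a-1}$. Together with the unit, these maps give $K:=\bigoplus_{a\geq0}\ins^a\Z[-2a]\to E$. By \eqref{grE}, the product map $K\otimes Q\to E$ is an equivalence on graded pieces. Both sides have a finite filtration in each weight, so it is an equivalence.

Finally, $(\ins^a\Z)(j)$ is $\ins^{a+j}\Z$ for $a\geq1$ and $\Z(j)$ for $a=0$. In both cases the complex of maps from $M$ to it is $M_{a,j}^\vee$.
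\end{proof}

\subsection{Operations with values in Hodge cohomology.}

\begin{construction}
For compact $M\in\cF$, put $X_M(f)=\Map(M,\LOmega(f))$. Given a functor $G$ on $\cA$, write $\Nat(X_M,G)$ for the limit of $G(f)$ over all pairs consisting of an arrow $f$ and a point of $X_M(f)$. Since $X_M$ preserves filtered colimits, it is enough to use compact $f$, so this is a small limit. The \textbf{ring of operations} on $M$ is the complete filtered $\mathbb E_\infty$-ring
$$
\cO(M):=\Nat(X_M,\widehat{\LOmega}).
$$
For a discrete ring $\Lambda$, we define $\Nat_\Lambda$ and $\cO_\Lambda(M)$ in the same way, using arrows of derived $\Lambda$-algebras.
\end{construction}

\begin{prop}\label{calculation}
There is an equivalence of graded derived rings, natural in $M$ and $\Lambda$,
$$
\gr^\bullet\cO_\Lambda(M)[2\bullet]=\Nat_\Lambda(X_M,\cH_\bullet)\simeq\Lambda\otimes\LSym(W(M)).
$$
The tautological map $M\to\cO(M)$ induces the inclusion of the summands with $j=0$ in \eqref{W}.
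\end{prop}

\begin{proof}
First forget the grading on $\cH$. A map $\cH(R\to A)\to B$ consists of a ring map $A\to B$ and an $R$-linear derivation $A\to B[-1]$. So $\cH$ is left adjoint to the functor
$$
\rho(B)=(B\to B\oplus B[-1])=B\otimes(\Z\to C).
$$
It follows that $\Nat_\Lambda(X_M,\cH)=\Nat(X_M\circ\rho,\Id)$, where the right side is computed on $\DAlg_\Lambda$. As $M$ is compact, Proposition \ref{E} gives
$$
X_M(\rho B)=\Map(M,B\otimes E)=\colim_N\Map_{\DAlg_\Lambda}\bigl(\Lambda\otimes\LSym(W_{\leq N}(M)),B\bigr).
$$
By the Yoneda lemma,
\begin{equation}\label{Yoneda}
\Nat_\Lambda(X_M,\cH)\simeq\lim_N\ \Lambda\otimes\LSym(W_{\leq N}(M)).
\end{equation}

Now we restore the grading. Apply \eqref{Yoneda} to a variable $\Lambda$-algebra $\Lambda'$. By the base change adjunction, its left side becomes $\Nat_\Lambda(X_M,\Lambda'\otimes_\Lambda\cH)$. A unit $t\in\Lambda'$ acts on $\cH$ by scaling the cotangent complex, and the adjoint action on $\rho$ scales $\epsilon$. So \eqref{Yoneda} is equivariant when $t$ acts by $t^v$ on $\cH_v$ and by $t^n$ on $W_n$.

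A graded derived $\Lambda$-algebra $V$ defines a $\Gm$-equivariant functor $\Lambda'\mapsto\Lambda'\otimes_\Lambda V$. This construction is fully faithful. Its right adjoint is given in weight $v$ by the cobar complex of $\Gm$, twisted by the $v$-th character. Applying this right adjoint to \eqref{Yoneda} turns the limits on both sides into limits of graded rings. In graded rings, $\lim_N\Lambda\otimes\LSym(W_{\leq N})=\Lambda\otimes\LSym(W)$, since the tower is eventually constant in each weight. This proves the first claim.

The equivalence \eqref{Yoneda} evaluates an operation at the universal point, and then applies the counit $\cH(\rho B)=B\otimes\cH(\Z\to C)\to B$. By equivariance, the counit vanishes on $\gr^vE_n$ for $n\neq v$. It sends $u$ to a unit, which we may take to be $1$, and hence sends $u^v$ to $1$. This proves the second claim.
\end{proof}

In particular, the map $\cO(M)\otimes\cO(M')\to\cO(M\oplus M')$ is an equivalence on graded pieces.

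\begin{construction}\label{T}
There is a second action of $\Gm$. The group $\Lambda^\times$ acts by scalar multiplication on the restriction of $X_M$ to arrows of $\Lambda$-algebras, and hence on $\cO_\Lambda(M)$. By Proposition \ref{calculation}, the quotients $\cO_\Lambda(M)/\cO_\Lambda(M)^{\geq v}$ commute with base change in $\Lambda$. So $\cO(M)/\cO(M)^{\geq v}$ is a representation of $\Gm$, functorially in $M$ and $v$. We call the resulting grading the \textbf{arity}.

Let $\T_r(M)$ be the limit over $v$ of the parts of arity $r$. It is a complete retract of $\cO(M)$. The action scales $W(M)$, so
$$
\gr^v\T_r(M)=\LSym^r(W(M))_v[-2v].
$$
Since $W$ is exact, these graded pieces are $r$-excisive in $M$, and therefore so is $\T_r$. Extend $\T_r$ to $\cF$ by filtered colimits. The extension is $r$-excisive by \cite[Proposition 6.1.5.4]{HA}, and hence preserves sifted colimits. We put
$$
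\T=\bigoplus_{r\geq0}\T_r.
$$
This functor satisfies part 2 of Theorem \ref{main}. For compact $M$, the natural map $\T(M)\to\cO(M)$ is a completion.
\end{construction}

\begin{Lemma}\label{estimate}
For $M\in\cK[-1]$ there is $c>0$ such that $\T(M)^{\geq v}$ has amplitude $\leq-cv$ for all $v$. In particular, $\T(M)\simeq\cO(M)$.
\end{Lemma}

\begin{proof}
Choose $b\geq0$ such that $M$ vanishes in stages $>b$, and put $c=1/(b+1)$. A non-zero summand in \eqref{W} has $a\leq b$ and $2j\leq m$. The complex $M_{a,j}$ has amplitude $\leq-1$, and $Q_{j,m}^\vee$ has amplitude $\leq0$. So the amplitude of the summand is at most
$$
2a+2j-1\leq2n-(m+1)\leq(2-c)n,
$$
where we used $n=a+m\leq(b+1)(m+1)$. By Lemma \ref{amplitude}, $\gr^v\T_r(M)$ has amplitude $\leq-cv$. As $\T_r(M)$ is complete, the same bound holds for $\T_r(M)^{\geq v}$, and hence for the sum over $r$.
\end{proof}

\subsection{Lifting operations to De Rham cohomology.}

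\begin{prop}\label{split}
Let $M$ be a finite sum of shifts of objects $\Z(w)$. Then each map $\cO(M)^{\geq v}\to\gr^v\cO(M)$ has a section, so that $\cO(M)^{\geq v}\simeq\prod_{n\geq v}\gr^n\cO(M)$. The same holds for $\T_1(M)$.
\end{prop}

\begin{proof}
The functor $\T_1$ is exact, so for the last claim it suffices to consider $Y_w=\T_1(\Z(w))$. We have
$$
\gr^nY_w=(E_n^{\geq w})^\vee[-2n].
$$
By \eqref{W}, this perfect complex has amplitude $\leq w-n$. So the spectral sequence of $Y_w/p$ is finite in each degree. We claim that it degenerates.

Multiplication in $\LOmega$ gives a map $X_{\Z(w)\oplus\Z(w')}\to X_{\Z(w+w')}$, and hence a map
$$
\cO(\Z(w+w'))\to\cO(\Z(w))\,\widehat\otimes\,\cO(\Z(w')).
$$
On graded pieces, its component $Y_{w+w'}\to Y_w\widehat\otimes Y_{w'}$ is dual to the multiplication of $E$, by \eqref{Yoneda}. Therefore the duals of our spectral sequences form a multiplicative spectral sequence with first page $\bigoplus_w\pi_*(E^{\geq w}/p)$.

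Since $E=K\otimes Q$, a basis of $\pi_*(E^{\geq w}/p)$ is given by the classes $u^{\max(w-j,0)}\mu$, where $\mu$ is a monomial of length $j$ in the $\xi_i$ and $\tau_i$. So the first page is generated by $u$ in stage $1$ and by $\xi_i,\tau_i$ in stages $0$ and $1$.

A class of weight $n$ in $\pi_{-s}$ has total degree $2n-s$. The $k$-th differential lowers the weight by $k\geq1$ and the total degree by $1$, so it lands in $\pi_{2k-s-1}$. For the generators we have $s\leq2$, and $E^{\geq w}/p$ is coconnective. Hence only $k=1$ is possible. The only classes in degrees $0$ and $-1$ are the unit, of weight $0$, and the $\tau_l$, of weights $p^l$. The differential of $\tau_i$ would have degree $0$ and weight $p^i-1$. The differentials of $\xi_i$ and $u$ would have degree $-1$ and weights $p^i-1$ and $0$. All of them vanish, which proves the claim.

Thus $\pi_*(Y_w^{\geq n}/p)\to\pi_*(\gr^nY_w/p)$ is surjective for all $p$. Equivalently, every map from a shift of $\Z/p$ to $\gr^nY_w$ lifts to $Y_w^{\geq n}$. The complex $\gr^nY_w$ is a sum of such shifts and, if $n=w$, of one copy of $\Z$. That copy lifts by means of the identity operation. This gives the sections for $\T_1$.

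By Proposition \ref{comparison}, $\cO(M)^{\geq\bullet}[2\bullet]$ is a limit of graded derived rings $D(f)^{\geq\bullet}[2\bullet]$. So its projection to $\gr^\bullet\cO(M)[2\bullet]=\LSym(W(M))$ is a map of graded derived rings. We have just lifted $W(M)$ along this map. The lift extends to the free derived ring and gives the required sections.
\end{proof}

\begin{cor}\label{steenrod}
The cohomology of $\T_1(\Z(w))^{\geq0}/p$ is dual, as a graded vector space, to
$$
\Fp[\xi_1,\xi_2,\dots]\otimes\Lambda(\tau_1,\tau_2,\dots),\qquad|\xi_i|=2p^i-2,\quad|\tau_i|=2p^i-1.
$$
So it has the Poincar\'e series of $H^*(H\Z;\Fp)$.
\end{cor}

\begin{proof}
This is the first page of the degenerate spectral sequence above, in which $u$ has total degree $0$.
\end{proof}

\section{The universal property.}

\subsection{The terminal De Rham structure.}

Let $\End_\Sigma(\cF)$ be the monoidal $\infty$-category of sifted colimit preserving endofunctors of $\cF$.

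\begin{prop}\label{terminal}
There is an equivalence $\Map(G,\T)\simeq\Map(G\circ\LOmega,\LOmega)$, natural in $G\in\End_\Sigma(\cF)$. Consequently, $\T$ is a monad, and it is the terminal De Rham structure.
\end{prop}

\begin{proof}
By Lemma \ref{Kan}, $G$ is left Kan extended from $\cK[-1]$. In particular,
$$
G(\LOmega(f))=\int^{M\in\cK[-1]}X_M(f)\otimes G(M).
$$
Using Lemma \ref{estimate}, then this formula, and then Lemma \ref{arrows}, we get
$$
\Map(G,\T)\simeq\Map\bigl(G|_{\cK[-1]},\cO|_{\cK[-1]}\bigr)\simeq\Map(G\circ\LOmega,\widehat{\LOmega})\simeq\Map(G\circ\LOmega,\LOmega).
$$
So $\T$ is the endomorphism object of $\LOmega$ in $\End_\Sigma(\cF)$. By \cite[Section 4.7.1]{HA}, an endomorphism object is an algebra, and actions of any other algebra on $\LOmega$ are the same as algebra maps to it.
\end{proof}

\begin{rem}
By the first part of Lemma \ref{arrows}, $\T$ is also the endomorphism object of the restriction of $\LOmega$ to polynomial pairs. So to give a De Rham structure, it is enough to give a natural action on the classical divided power envelopes $\Z[x]\langle y\rangle$.
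\end{rem}

Terminality provides maps of monads $\LSym\to\rP\to\T$.

\begin{prop}\label{Kunneth}
The De Rham structure $\T$ is multiplicative.
\end{prop}

\begin{proof}
We have $\T(0)=\Z$. By Construction \ref{P}, it remains to show that $\T(M)\otimes\T(M')\to\T(M\oplus M')$ is an equivalence. Both sides preserve sifted colimits in each variable, so we may assume that $M,M'\in\cK[-1]$.

By the construction of the action, for compact $M$ the map $\T(M)\to\cO(M)$ is the composite of the $\T$-algebra map $\T(M)\to\Nat(X_M,\LOmega)$ with the map induced by Hodge completion. So it is multiplicative, and our map is an equivalence on graded pieces by Proposition \ref{calculation}.

The target is complete by Lemma \ref{estimate}. Stage $v$ of the source is the cofiber of a map between finite sums of complexes $\T(M)^{\geq i}\otimes\T(M')^{\geq j}$ with $i+j\geq v$. By the same lemma, it has amplitude $\leq1-cv$ for some $c>0$. So the source is complete too.
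\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Parts 1 and 2 are Proposition \ref{terminal} and Construction \ref{T}. Part 3 follows from part 4 and Proposition \ref{Kunneth}, so it remains to prove part 4.

Let $V=\Z[-d]$ with $d\geq1$. Then $\ell V\in\cK[-1]$. Since $X_{\ell V}(R\to A)=\Map(V,A)$, the functor $X_{\ell V}$ is corepresented by $f_V=(\Z\to\LSym V)=\Fr(\ell V)$. By Lemma \ref{estimate} and the Yoneda lemma,
$$
\T(\ell V)\simeq\cO(\ell V)\simeq\widehat{\LOmega}(f_V)\simeq\LOmega(f_V),
$$
where the last equivalence was shown in the proof of Lemma \ref{arrows}. Hence the condition in part 4 says that $\LOmega(f_V)$ is the free $\rS$-algebra on $\ell V$. This is exactly \eqref{UP} for the arrow $f_V$, so the condition is necessary.

Conversely, assume the condition. Since $\rS$ is multiplicative, $\LOmega:\cA\to\Alg_\rS$ preserves colimits. In particular, $\LOmega(R\otimes f_V)$ is the coproduct of the $\rS$-algebras $R$ and $\LOmega(f_V)$. So \eqref{UP} holds for $A=R\otimes\LSym V$. These algebras generate $\DAlg_R$ under colimits, and both sides of \eqref{UP} take colimits in $A$ to limits.
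\end{proof}

\begin{proof}[Proof of Theorem \ref{operations}]
The group in question is $\pi_{-e}\cO(M)^{\geq v}$ for $M=\Z(w)[-d]$. It is computed by Propositions \ref{calculation} and \ref{split}. The claims for $d\geq1$ follow from Lemma \ref{estimate}.
\end{proof}

The theorem extends to crystalline cohomology over a general base.

\begin{cor}
Let $B$ be a $\T$-algebra, $\overline B=\gr^0B$, and $A$ a derived $\overline B$-algebra. The initial $\T$-algebra $B'$ under $B$ with a $\overline B$-algebra map $A\to\gr^0B'$ is
$$
B\otimes_{\LOmega^{\geq\star}_{\overline B/\Z}}\LOmega^{\geq\star}_{A/\Z}.
$$
It is also initial among filtered derived divided power rings with the same data. So it is the filtered form of the derived crystalline cohomology of \cite[Section 4.3]{Mag}.
\end{cor}

\begin{proof}
For both $\T$ and $\rP$, the initial object is the displayed push-out, by \eqref{UP} with $R=\Z$. The forgetful functor $\Alg_\T\to\Alg_\rP$ preserves push-outs, since both structures are multiplicative.
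\end{proof}

\subsection{Divided powers as the connective part.}

\begin{proof}[Proof of Theorem \ref{connective}]
Let $M\in\cF_0$. The summands of $W'_n(M)$ have $m-j\geq1$. So $W'_n(M)$ has amplitude $\leq2n-2$, and it vanishes for $n<2$. Shift the weight $v$ part of \eqref{factors} by $[-2v]$, and apply Lemma \ref{amplitude}. The second factor becomes the sum of $\Z$ and a complex of amplitude $\leq-2$. The first factor has amplitude $\leq0$. Its $\pi_0$ is polynomial on the generators in stage $0$, and a divided power ring on the other generators.

The ring map $\gr\rP(M)\to\pi_0\gr\T(M)$ matches the generators by Proposition \ref{calculation}. Both rings are torsion-free, so it is an isomorphism.

Hence $\T(M)/\T(M)^{\geq v}$ is coconnective, and its $\pi_0$ is the torsion-free filtered group $\rP(M)/\rP(M)^{\geq v}$. Multiplication by $2$ on $M$ acts by $2^r$ on $\rP_r(M)$ and on $\gr\T_r(M)$. So the decompositions of this group induced by the $\rP_r$ and by the $\T_r$ are both the decomposition into generalized eigenspaces, and they coincide. Passing to the limit in $v$, we find that $\T_r(M)$ is coconnective with $\pi_0\T_r(M)=\rP_r(M)$. This proves the first claim.

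By Lemma \ref{Kan}, both $\rP$ and $\T$ are right extended. If $G\in\End_\Sigma(\cF)$ preserves connective objects, then
$$
\Map(G,\T)\simeq\Map(G|_{\cF_0},\T|_{\cF_0})\simeq\Map(G|_{\cF_0},\rP|_{\cF_0})\simeq\Map(G,\rP),
$$
and these spaces are discrete. So $\rP$ is the endomorphism object of $\LOmega$ in the monoidal subcategory of such $G$. This is the second claim.

In particular, natural divided power structures on the filtered derived ring $\LOmega$ are the same as endomorphisms of the monad $\rP$ under $\LSym$. These form a set, and are determined on $\cF_0$. There $\rP(M)$ is torsion-free and agrees rationally with $\LSym(M)$, so the only such endomorphism is the identity.
\end{proof}

\subsection{Complete algebras.}

We finish with a description of complete $\T$-algebras which does not mention operations. By the adjunction in Proposition \ref{calculation}, the ring $\cH(\Z\to C)=\bigoplus_v\gr^vE[2v]$ corepresents $B\mapsto\Map(C,B\otimes C)$. This is the monoid of all endomorphisms of the graded circle. An $h_+$-differential graded ring carries an action of translations and scalings. The next proposition says that a complete $\T$-algebra carries a continuous action of the whole monoid.

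\begin{prop}\label{comonadic}
The functor $B\mapsto\gr^\bullet B[2\bullet]$ lifts to a comonadic functor from complete $\T$-algebras to non-negatively graded derived rings. The comonad sends $G$ to a graded derived ring whose weight $v$ part is $\prod_nG_n\otimes\gr^vE_n[2v]$.
\end{prop}

\begin{proof}
For a graded derived ring $G$, let $\Gm$ act on the arrow $\rho(G)$ through the grading of $G$, and with weight $-1$ on $\epsilon$. Applying $\LOmega$ to the cobar construction and totalizing, we make $\bigoplus_nG_n\otimes E_n$ into a $\T$-algebra. Passing to the limit over the quotients $G/G_{>N}$ gives a complete $\T$-algebra
$$
\Psi(G)=\prod_nG_n\otimes E_n.
$$
Each stage of $E_n$ is perfect, so the accessible functor $\Psi$ preserves limits. Let $\Phi$ be its left adjoint, defined on all $\T$-algebras. For compact $M$ we have $\Phi(\T(M))=\LSym(W(M))$ by Proposition \ref{E}.

The unit of the adjunction, followed by the projection to the factor $n=v$, gives a natural map
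$$
\gr^vB[2v]\to\Phi(B)_v\otimes\gr^vE_v[2v]=\Phi(B)_v.
$$
For $B=\T(M)$, it evaluates an operation at the universal point and applies the counit of $\cH$. So it is the equivalence of Proposition \ref{calculation}. Both sides preserve sifted colimits in $B$, so it is always an equivalence.

Therefore $\Phi$ preserves limits and is conservative on complete algebras. The claim follows from the dual form of the Barr--Beck--Lurie theorem \cite[Theorem 4.7.3.5]{HA}.
\end{proof}

\end{document}
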